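\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hess}{\mathcal{H}}
\newcommand{\Cp}{\mathcal{C}_{\pi\cdot H}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Linearizing Hessenberg varieties]{Linearizing Hessenberg varieties
on Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hessenberg variety is the locus in the flag variety where a fixed element
$M$ of the Lie algebra is conjugated into a prescribed subspace. Tymoczko
proved that a suitable Bruhat decomposition paves it by affine spaces for
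every $M$ in type $A_n$, and for semisimple and regular nilpotent $M$ in
the other classical types.

We give one short proof of all of these results, including the description
of the nonempty cells and the formulas for their dimensions. A telescoping
sum produces coordinates on each Schubert cell in which all the Hessenberg
varieties of $M$ that meet the cell are linear subspaces. The argument also
yields Precup's extension of the theorem to all Lie types.
\end{abstract}

\maketitle

\section{Introduction}

Springer fibers, the Peterson variety, and the toric variety of the Weyl
chambers all belong to the family of Hessenberg varieties. Much of what is
known about the topology of this family rests on pavings by affine spaces.
In this paper we obtain these pavings from a single change of variables.

Let $G$ be a connected complex reductive group, $B$ a Borel subgroup with
unipotent radical $U$, and $T\subseteq B$ a maximal torus. Denote the Lie
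algebras of $G$, $B$, $U$, $T$ by $\g$, $\bb$, $\n$, $\hh$ and the adjoint
action by a dot. A Hessenberg space is a subspace $H$ of $\g$ with
$\bb\subseteq H$ and $[\bb,H]\subseteq H$. Together with an element $M$ of
$\g$ it determines the Hessenberg variety
\[\Hess(M,H)=\{gB\in G/B: g^{-1}\cdot M\in H\}.\]

De Mari, Procesi, and Shayman defined these varieties and decomposed them
into cells when $M$ is regular semisimple \cite{MPS}. De Concini, Lusztig,
and Procesi paved the Springer fibers of the classical groups \cite{CLP}.
Tymoczko then treated all $M$ in type $A_n$, as well as semisimple and
regular nilpotent $M$ in classical types \cite{T1}; see also \cite{T2},
\cite{T3}. She factors $U$ into rows, shows that the equations in each row
have constant rank, and assembles each cell as a tower of affine bundles.
Types $C_n$ and $D_n$ each need a separate argument.

Several other proofs have appeared since. The most uniform is Precup's
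\cite{P}, which applies in every type when the nilpotent part of $M$ is
regular in a Levi subalgebra of the centralizer of the semisimple part.
She uses the closedness of unipotent orbits to show that $U\cdot M$ is an
affine subspace, deduces as in \cite{CLP} that each cell is smooth, and
then uses torus actions and a theorem of Bass and Haboush \cite{BH} to
present the cell as a tower of vector bundles. Insko and Tymoczko handle
regular nilpotents with a tower indexed by the heights of roots, verifying
the necessary ranks type by type \cite{IT}. Goresky, Kottwitz, and
MacPherson build similar towers for affine Springer fibers \cite{GKM}. In
type $A_n$ there are also proofs that work with explicit equations. These
are due to Cummings, Da Silva, Harada, and Rajchgot for regular nilpotents
\cite{CDHR}, and to Iwasaki and Sabando-Alvarez for all nilpotents
\cite{IS}; see also \cite{JP}.

We prove Tymoczko's theorem in the following form. For $\pi$ in the Weyl
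group, $\Phi_\pi$ is the set of positive roots that $\pi^{-1}$ makes
negative, and $\n_\pi\subseteq\n$ and $U_\pi\subseteq U$ are the
corresponding subalgebra and subgroup. The set $\Phi_A$ consists of the
roots that occur with nonzero coefficient in some element of
$A\subseteq\g$, and $\Cp$ consists of the positive roots that do not occur
in $\pi\cdot H$.

\begin{thmnonumber}
Let $M$ be any element of $\mathfrak{gl}_n$ or $\mathfrak{sl}_n$, or a
semisimple or regular nilpotent element of any $\g$. There is a choice of
$T\subseteq B$, depending only on $M$, whose Schubert cells intersect every
$\Hess(M,H)$ in a paving by affines. The cell indexed by $\pi$ is nonempty
exactly when $\pi^{-1}\cdot M\in H$, and its dimension is then
\[|\Phi_\pi|-|\Cp\cap\Phi_{U_\pi\cdot M}|.\]
In fact, one isomorphism $B\pi B/B\cong\n_\pi$, independent of $H$, carries
each such nonempty cell onto the vector space
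$\{Y\in\n_\pi:[M,Y]\in\pi\cdot H\}$.
\end{thmnonumber}

We also recover the other dimension formulas of \cite{T1}, including the
rule in terms of Young diagrams.

The idea is to expand $u^{-1}\cdot M-M$ in the vectors $[M,E_\alpha]$
instead of the root vectors $E_\alpha$. The example that opens \cite{T1}
shows what this achieves. If $N=E_{12}+E_{23}+E_{34}$ and $u$ is upper
unitriangular with entries $a_{ij}$, then
\[u^{-1}Nu=\begin{pmatrix}
0&1&a_{23}-a_{12}&a_{24}-a_{13}-a_{12}(a_{34}-a_{23})\\
0&0&1&a_{34}-a_{23}\\ 0&0&0&1\\ 0&0&0&0\end{pmatrix}.\]
Put $y_{13}=a_{13}+a_{12}(a_{34}-a_{23})$ and $y_{ij}=a_{ij}$ for the other
$i<j$. The $y_{ij}$ are again coordinates on $U$, and the matrix above is
$N+[N,Y]$ for $Y=\sum y_{ij}E_{ij}$. The nonlinear term has been absorbed
into the coordinates before any Hessenberg space is chosen. The same thing
happens on every Schubert cell. Consequently no tower of bundles,
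constant-rank argument, smoothness argument, or theorem on torus actions is
needed.

Several ingredients come from earlier work. The ordering of the Jordan
basis in type $A_n$ is Tymoczko's \cite{T1}, and the factorization of
$U_\pi$ by height is used in \cite{IT}. The observation
\eqref{free} below appears in various forms in \cite{T1}, \cite{GKM}, and
\cite{IT}. The use of the space $[M,\n]$ to detect empty cells and to count
dimensions follows \cite{P}, as does the use of two commuting gradings in
Theorem \ref{levi}. What we believe to be new is the change of variables in
Lemma \ref{key} and the simultaneous linearization that it gives.

Section \ref{basics} proves the theorem for any $M$ satisfying two
conditions of linear algebra. Section \ref{main} checks these conditions
for each family of elements.

\section{Definitions and Basic Properties}\label{basics}

We work over $\mathbb{C}$ and keep the notation of the Introduction. Let
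$\Phi^+$ and $\Delta$ be the positive and simple roots, and let $E_\alpha$
span the root space $\g_\alpha$. Since
$\Hess(g\cdot M,H)=g\,\Hess(M,H)$, choosing $T\subseteq B$ to suit $M$ is
equivalent to fixing them and replacing $M$ by a conjugate.

\subsection{Schubert Cells}

We use the standard description of the Bruhat decomposition
\cite[section 28]{H2}. For any ordering $\beta_1,\dots,\beta_r$ of
$\Phi_\pi$, the map
\begin{equation}\label{coords}
x=(x_1,\dots,x_r)\longmapsto
u(x)=\exp(x_rE_{\beta_r})\cdots\exp(x_1E_{\beta_1})
\end{equation}
is an isomorphism of varieties $\CC^r\to U_\pi$, and $u\mapsto u\pi B$ is
an isomorphism from $U_\pi$ to the Schubert cell $B\pi B/B$. The flag
$u\pi B$ lies in $\Hess(M,H)$ if and only if
$u^{-1}\cdot M\in\pi\cdot H$.

A \emph{paving by affines} of a variety is an ordered partition into
subvarieties isomorphic to affine spaces such that the union of each
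initial segment is closed. The Schubert cells, listed by increasing
dimension, pave $G/B$. Their nonempty intersections with $\Hess(M,H)$
therefore form a paving by affines as soon as each is an affine space.

The space $\pi\cdot H$ is a $\pi\cdot\bb$-module containing $\pi\cdot\bb$.
In particular it is the sum of $\hh$ and some root spaces. If
$\alpha\in\Phi^+\setminus\Phi_\pi$ then $E_\alpha\in\pi\cdot\bb$. Hence
$\Cp\subseteq\Phi_\pi$, and
\begin{equation}\label{free}
[M,E_\alpha]\in\pi\cdot H\qquad\text{whenever } M\in\pi\cdot H
\text{ and }\alpha\in\Phi^+\setminus\Phi_\pi.
\end{equation}

\subsection{Adapted Elements}

A \emph{height function} is an additive map $d$ from the root lattice to
$\mathbb{Z}$ that is positive on $\Delta$. Except in Theorem \ref{levi},
we only need the usual height, which equals $1$ on $\Delta$. For
$M\in\bb$ and $k\geq1$, set
\[\n_{\geq k}=\bigoplus_{d(\alpha)\geq k}\g_\alpha
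\qquad\text{and}\qquad V_k=[M,\n_{\geq k}].\]
Thus $[M,\n]=V_1\supseteq V_2\supseteq\cdots$.

\begin{definition}
An element $M$ of $\bb$ is adapted if, for some height function,
\begin{enumerate}
\item[(A1)] $[\n,V_k]\subseteq V_{k+1}$ for all $k\geq1$, and
\item[(A2)] $V_1$ is a sum of root spaces, none of whose roots occurs
in $M$.
\end{enumerate}
\end{definition}

\subsection{Linear Coordinates on a Schubert Cell}

The next lemma is the only nonlinear computation in the proof.

\begin{lemma}\label{key}
Let $M$ be adapted and order $\Phi_\pi$ so that
$d(\beta_1)\leq\dots\leq d(\beta_r)$. There are polynomials $y_\alpha(x)$,
for $\alpha\in\Phi^+$, such that
\[u(x)^{-1}\cdot M=M+\sum_{\alpha\in\Phi^+}y_\alpha(x)\,[M,E_\alpha]\]
and $y_{\beta_j}-x_j\in\CC[x_1,\dots,x_{j-1}]$ for each $j$.
\end{lemma}

\begin{proof}
Put $v_i=\exp(-x_iE_{\beta_i})$, so that $u(x)^{-1}=v_1\cdots v_r$ and
\[u(x)^{-1}\cdot M-M=\sum_{i=1}^r(v_1\cdots v_{i-1})\cdot(v_i\cdot M-M).\]
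Each $v_j$ acts on $\g$ by the finite series
$\exp(-x_j\ad E_{\beta_j})$. On expanding these series, the $i^{th}$
summand becomes $x_i[M,E_{\beta_i}]$ plus further terms. Each further term
is a monomial in $x_1,\dots,x_i$ times a constant vector obtained by
bracketing $[M,E_{\beta_i}]$ one or more times with elements of $\n$. By
(A1) this vector lies in $V_{d(\beta_i)+1}$, so we may write it as a linear
combination of the $[M,E_\alpha]$ with $d(\alpha)>d(\beta_i)$. Such an
$\alpha$ can equal $\beta_j$ only if $j>i$. Now let $y_\alpha$ be the total
coefficient of $[M,E_\alpha]$ in the resulting expression.
\end{proof}

The vectors $[M,E_\alpha]$ may be linearly dependent. Any choice of the
linear combinations in the proof will do.

\begin{theorem}\label{linear}
Let $M$ be adapted. For each $\pi$ there is an isomorphism
$\varphi:B\pi B/B\to\n_\pi$ such that the following holds for every
Hessenberg space $H$. The cell $\Hess(M,H)\cap B\pi B/B$ is nonempty if and
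only if $\pi^{-1}\cdot M\in H$. In that case $\varphi$ maps it onto the
vector space
\[\{Y\in\n_\pi:[M,Y]\in\pi\cdot H\},\]
whose dimension is $|\Phi_\pi|$ minus the cardinality of the set
\begin{equation}\label{codim}
\Cp\cap\Phi_{[M,\n]}=\Cp\cap\Phi_{U_\pi\cdot M}.
\end{equation}
In particular, the Schubert cells pave $\Hess(M,H)$ by affines.
\end{theorem}

\begin{proof}
Define $\varphi(u(x)\pi B)=Y(x)=\sum_{j}y_{\beta_j}(x)E_{\beta_j}$. By
Lemma \ref{key} we can solve successively for $x_1,\dots,x_r$ as
polynomials in the $y_{\beta_j}$, so $\varphi$ is an isomorphism.

The lemma gives $u(x)^{-1}\cdot M\in M+V_1$, so by (A2) every root that
occurs in $M$ occurs in $u(x)^{-1}\cdot M$. The cell is therefore empty
unless $M\in\pi\cdot H$. If $M\in\pi\cdot H$, then the lemma and
\eqref{free} give
\[u(x)^{-1}\cdot M\equiv[M,Y(x)]\pmod{\pi\cdot H}.\]
This identifies the cell with the stated vector space.

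This congruence and \eqref{free} also show that the three sets
$U_\pi\cdot M$, $[M,\n_\pi]$, and $[M,\n]$ have the same image in
$\g/\pi\cdot H$. Equation \eqref{codim} follows. By (A2), the root vectors
indexed by \eqref{codim} give a basis of this image, and the rank--nullity
theorem gives the dimension.
\end{proof}

\subsection{Adding a Semisimple Part}\label{ss}

Let $S\in\g$ be semisimple, with centralizer $\lv$. Then $\lv$ is the Levi
factor of a parabolic subalgebra $\lv\oplus\q$ with nilradical $\q$. For
instance, order $\CC=\mathbb{R}^2$ lexicographically and let $\q$ be the
sum of the eigenspaces of $\ad S$ with positive eigenvalue. Any Borel
subalgebra $\hh\oplus\n'$ of $\lv$ extends to a Borel subalgebra
$\bb=\hh\oplus\n$ of $\g$, where $\n=\n'\oplus\q$. We have $S\in\hh$, and
$\q$ is an ideal of $\bb$.

\begin{lemma}\label{add}
If $N\in\n'$ is adapted in $\lv$, then $M=S+N$ is adapted in $\g$ and
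$[M,\n]=[N,\n']\oplus\q$.
\end{lemma}

\begin{proof}
Extend the height function of $\lv$ by giving the remaining simple roots
height $1$. Put $\q_{\geq k}=\q\cap\n_{\geq k}$ and
$V_k'=[N,\n'\cap\n_{\geq k}]$. On $\n'$ the operator $\ad M$ equals
$\ad N$. On $\q_{\geq k}$ it is triangular with nonzero diagonal entries
$\alpha(S)$, hence invertible. So $V_k=V_k'\oplus\q_{\geq k}$, which gives
(A2) and the formula for $[M,\n]$. For (A1), we have
$[\n',V_k']\subseteq V_{k+1}'$ by hypothesis, while $[\q,V_k']$ and
$[\n,\q_{\geq k}]$ lie in both $\q$ and $\n_{\geq k+1}$.
\end{proof}

\section{The Main Theorems}\label{main}

By Theorem \ref{linear}, the theorem of the Introduction follows once we
choose $T\subseteq B$ so that $M$ is adapted. We do this for each family in
turn. In every case the paving shows that $\Hess(M,H)$ has no cohomology in
odd degrees and that its $2k^{th}$ Betti number is the number of cells of
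dimension $k$ \cite[Example 19.1.11]{F}.

\subsection{Arbitrary Operators in Type $A_n$}\label{typeA}

Let $G$ be $GL_n(\CC)$ or $SL_n(\CC)$. To a nilpotent operator $N$ attach
the Young diagram, aligned at the left and the bottom, whose column lengths
are the sizes of the Jordan blocks of $N$. Following \cite{T1}, number the
boxes from right to left along each row, starting with the bottom row:
\[\begin{array}{|c|c|c|}
\cline{1-1} 7&\multicolumn{2}{c}{}\\
\cline{1-1} 6&\multicolumn{2}{c}{}\\
\cline{1-2} 5&4&\multicolumn{1}{c}{}\\
\hline 3&2&1\\ \hline
\end{array}\]
Write $j^+$ and $j^-$ for the boxes directly above and below box $j$, when
they exist. Any Jordan basis of $N$ can be reordered so that
$N=\sum_jE_{j,j^+}$.

For an arbitrary operator with Jordan decomposition $M=S+N$, take one such
diagram for the restriction of $N$ to each eigenspace of $S$. Number the
diagrams one after another, in any order, and order a Jordan basis of $M$
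accordingly. Let $T$ and $B$ consist of the diagonal and the upper
triangular matrices in this basis. The centralizer $L$ of $S$ is the block
diagonal subgroup, and we are in the situation of Section \ref{ss} with
$\q$ the space of strictly block upper triangular matrices.

\begin{theorem}\label{A}
In this basis $M$ is adapted. Hence the Schubert cells pave every
$\Hess(M,H)$ by affines, and the nonempty cells are those with
$\pi^{-1}\cdot M\in H$. Their dimension
$|\Phi_\pi|-|\Cp\cap\Phi_{U_\pi\cdot M}|$ also equals
\[|\Phi_\pi|-|\Cp\cap\Phi_{(U_\pi\cap L)\cdot N}|
-|\Cp\cap\Phi_\pi\cap\Phi_\q|.\]
\end{theorem}

\begin{proof}
Suppose first that $M=N$ is nilpotent, and use the usual height, so that
$\n_{\geq k}$ is spanned by the $E_{ij}$ with $j-i\geq k$. The boxes outside
the bottom row form a final segment of $\{1,\dots,n\}$, on which
$j\mapsto j^-$ is strictly increasing. So if $i<j$ and $i^-$ exists, then
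$j^-$ exists and $j^--i^-\geq j-i$. Define a linear map $\tau:\n\to\n$ by
$\tau(E_{ij})=E_{i^-,j^-}$ if $i^-$ exists and $\tau(E_{ij})=0$ otherwise.
Then $\tau$ is nilpotent and preserves each $\n_{\geq k}$. Moreover
\[NX=\tau(X)N\qquad\text{for all }X\in\n,\]
since for $X=E_{ij}$ both sides equal $E_{i^-,j}$ if $i^-$ exists and
vanish otherwise.

Thus $[N,X]=(\tau(X)-X)N$. Since $\tau-1$ is invertible on $\n_{\geq k}$,
we obtain $V_k=\n_{\geq k}N$. For $Z\in\n$ and $X\in\n_{\geq k}$,
\[[Z,XN]=\bigl(ZX-X\tau(Z)\bigr)N\in\n_{\geq k+1}N,\]
which is (A1). The space $V_1=\n N$ is spanned by the $E_{i,j^+}$ with
$i<j$, which gives (A2).

For general $M$, apply this to each eigenspace of $S$. It follows that $N$
is adapted in $\lv$, so $M$ is adapted by Lemma \ref{add}, and Theorem
\ref{linear} applies.

For the last formula, split the set \eqref{codim} into roots of $\q$ and
roots of $\lv$. Since $\q\subseteq[M,\n]$ and $\Cp\subseteq\Phi_\pi$, the
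first part is $\Cp\cap\Phi_\pi\cap\Phi_\q$. As $u$ ranges over $U_\pi$, its
block diagonal part $\bar u$ ranges over $U_\pi\cap L$, and the block
diagonal part of $u\cdot M$ is $S+\bar u\cdot N$. So the second part is
$\Cp\cap\Phi_{(U_\pi\cap L)\cdot N}$.
\end{proof}

\subsection{The Paving in Terms of Young Diagrams}

In type $A_{n-1}$ a Hessenberg space corresponds to a nondecreasing
function $h$ from $\{1,\dots,n\}$ to itself with $h(j)\geq j$. The root
vector $E_{ij}$ lies in $H$ exactly when $i\leq h(j)$. Record a permutation
$\pi$ by writing $w(i)=\pi^{-1}(i)$ in box $i$ of the diagrams of $M$.

\begin{theorem}\label{tableaux}
The cell of $\pi$ is nonempty if and only if $w(j)\leq h(w(j^+))$ whenever
$j^+$ exists. Its dimension is then the number of pairs $i<j$ with
$w(i)>w(j)$ for which one of the following holds:
\begin{enumerate}
\item boxes $i$ and $j$ lie in the same diagram, and either $j^+$ does not
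exist or $w(i)\leq h(w(j^+))$;
\item boxes $i$ and $j$ lie in different diagrams, and $w(i)\leq h(w(j))$.
\end{enumerate}
\end{theorem}

When $M$ is nilpotent there is a single diagram and only the first case
occurs.

\begin{proof}
The root vector $E_{ij}$ lies in $\pi\cdot H$ exactly when
$w(i)\leq h(w(j))$, which gives the first claim. The set $\Phi_\pi$
corresponds to the inversions of $w$, that is, the pairs $i<j$ with
$w(i)>w(j)$.

By Lemma \ref{add} and the proof of Theorem \ref{A}, the space $[M,\n]$ has
a basis consisting of $E_{i,j^+}$ for each pair $i<j$ in the same diagram
such that $j^+$ exists, and $E_{ij}$ for each pair $i<j$ in different
diagrams. These vectors lie outside $\pi\cdot H$ exactly when
$w(i)>h(w(j^+))$ and $w(i)>h(w(j))$, respectively. For a nonempty cell,
either inequality forces $w(i)>w(j)$. So \eqref{codim} is in bijection with
the set of inversions satisfying neither (1) nor (2).
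\end{proof}

As an example, the Peterson variety has a single column and
$h(j)=\min(j+1,n)$. A filling gives a nonempty cell when its entries, read
upward, never drop by more than one. Suppose the bottom entry is $c$. The
first ascent leads to an entry larger than $c$, and after that no entry
smaller than $c$ can be reached. So the filling begins $c,c-1,\dots,1$.
Repeating the argument, the fillings correspond to the compositions of $n$,
with one descending run for each part. The pairs counted by Theorem
\ref{tableaux} are those in which $j$ is the top box of a run and $i$ is
another box of that run. A composition with $k$ parts thus gives a cell of
dimension $n-k$, and we recover the Poincar\'e polynomial
$\sum_{i=0}^{n-1}\binom{n-1}{i}x^{2i}$ found in \cite{T1}.

\subsection{Semisimple Elements}

From here on $G$ is again any connected reductive group.

\begin{theorem}
Let $S$ be semisimple, and choose $\lv$, $\q$, and $\bb$ as in Section
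\ref{ss}. Then $S$ is adapted, and the Schubert cells pave every
$\Hess(S,H)$ by affines. Every cell is nonempty, and the cell of $\pi$ has
dimension
\[|\Phi_\pi\cap\Phi_\lv|+|\Phi_\pi\cap\Phi_\q\cap\pi\Phi_H|.\]
\end{theorem}

\begin{proof}
The element $0$ is adapted in $\lv$. By Lemma \ref{add}, $S$ is adapted and
$[S,\n]=\q$. Since $\pi^{-1}\cdot S\in\hh\subseteq H$, Theorem \ref{linear}
shows that each cell is nonempty of dimension
$|\Phi_\pi|-|\Cp\cap\Phi_\q|$. This is the stated number, because
$\Cp=\Phi_\pi\setminus\pi\Phi_H$.
\end{proof}

\subsection{Regular Nilpotent Elements}

A regular nilpotent $N$ lies in a unique Borel subalgebra $\bb$
\cite[section 3.2]{CG} and is conjugate to a sum of root vectors, one for
each simple root \cite[Theorem 4.1.6]{CM}. As in \cite{T1}, we therefore
choose $T\subseteq B$ and the root vectors so that
$N=\sum_{\alpha\in\Delta}E_\alpha$.

Let $\xi=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ be the combination of
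simple coroots with $\alpha(\xi)=2$ for all $\alpha\in\Delta$. Choose
$F_\alpha\in\g_{-\alpha}$ with $[E_\alpha,F_\alpha]=\alpha^\vee$. Then
$(N,\xi,\sum c_\alpha F_\alpha)$ is an $\mathfrak{sl}_2$-triple, the
principal triple studied by Kostant \cite{K}. We need one fact about
$\mathfrak{sl}_2$ \cite[section 7.2]{H1}: in a finite-dimensional
representation, the raising operator maps the weight space of weight $a$
onto that of weight $a+2$ whenever $a\geq0$.

\begin{theorem}
The regular nilpotent $N$ is adapted. Hence the Schubert cells of the
unique Borel subgroup whose Lie algebra contains $N$ pave every
$\Hess(N,H)$ by affines. The nonempty cells are those with
$\pi^{-1}\cdot N\in H$, and they have dimension
\[|\Phi_\pi|-|\Cp\cap\Phi_{U_\pi\cdot N}|.\]
\end{theorem}

\begin{proof}
For $k\geq1$, the root spaces of usual height $k$ span the eigenspace of
$\ad\xi$ with eigenvalue $2k$. So $V_k=\n_{\geq k+1}$, which gives both
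(A1) and (A2). Now apply Theorem \ref{linear}.
\end{proof}

This completes the proof of the theorem stated in the Introduction. With a
different height function, the last argument proves Precup's theorem
\cite{P} as well.

\begin{theorem}\label{levi}
Let $M=S+N$ be a Jordan decomposition in which $N$ is regular in a Levi
subalgebra $\m$ of the centralizer of $S$. Then $M$ is adapted for some
choice of $T\subseteq B$, so the conclusions of Theorem \ref{linear} hold
for $M$.
\end{theorem}

\begin{proof}
By Lemma \ref{add} we may assume $S=0$. Choose $\hh$ and the principal
triple as above, but inside $\m$. Choose $z\in\hh$ with centralizer $\m$
and with $\alpha(z)\in\mathbb{Z}$ for every root $\alpha$ of $\g$. Fix a
positive integer $c$ larger than every $|\alpha(z)|$ and set
$d(\alpha)=c\,\alpha(\xi)+\alpha(z)$. If $d(\alpha)=0$ then
$\alpha(\xi)=\alpha(z)=0$, which is impossible because no root of $\m$
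vanishes on $\xi$. So the roots with $d(\alpha)>0$ form a positive system,
for which $d$ is a height function.

For integers $a,b$ with $|b|<c$, let $\g(a,b)$ be the subspace on which
$\ad\xi$ acts by $a$ and $\ad z$ acts by $b$. If $ca+b>0$ then $a\geq0$.
Since $z$ commutes with the triple, $\ad N$ then maps $\g(a,b)$ onto
$\g(a+2,b)$. Hence $V_k=\n_{\geq k+2c}$ for all $k\geq1$. This gives (A1).
It also gives (A2), because every root occurring in $N$ has $d=2c$.
\end{proof}

\section{Appendix: List of Symbols}

\begin{center}
\begin{tabular}{ll}
$\Hess(M,H)$ & the Hessenberg variety of $M$ and $H$\\
$\Phi_A$ & the roots occurring in some element of $A\subseteq\g$\\
$\Phi_\pi$ & the positive roots $\alpha$ with $\pi^{-1}\alpha$ negative\\
$\n_\pi$, $U_\pi$ & the subalgebra and subgroup with roots $\Phi_\pi$\\
$\Cp$ & the positive roots not occurring in $\pi\cdot H$\\
$\n_{\geq k}$ & the sum of the root spaces of height at least $k$\\
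$V_k$ & the space $[M,\n_{\geq k}]$\\
$\lv$, $\q$ & the centralizer of $S$ and the chosen nilradical\\
$j^+$, $j^-$ & the boxes above and below box $j$
\end{tabular}
\end{center}

\end{document}
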